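\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec,hyperref}

\titleformat{\section}[block]{\scshape\filcenter\LARGE}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Ur}{\mathcal{U}}
\newcommand{\Lr}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
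\end{center}

\begin{center}
{\huge\scshape Convergence modulo isotopy\\[4pt] and Frobenius--Schur indicators}

\bigskip\hrule height 1.5pt\bigskip

\begin{small}\begin{minipage}{12.5cm}
\noindent\textbf{Abstract --}
Rewriting modulo isotopy produces bases and coherent presentations of pivotal categories from terminating and confluent systems of rules. We give an obstruction to the existence of such systems that does not depend on the generators. If all generators and rules have at most $b$ boundary points, then the Frobenius--Schur indicators $\nu_n$ of every object are natural numbers for $n>b$, are non-increasing in that range, and are constant for $n\geq 2b$. Consequently no such system presents the Brauer, Kauffman, HOMFLYPT or partition categories, or any non-trivial spherical fusion category. By a graded refinement, no such system with homogeneous generators presents a Hecke category or, in characteristic zero, the Khovanov--Lauda--Rouquier $2$-category of any symmetrizable Kac--Moody algebra.

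\smallskip\noindent\textbf{M.S.C. 2020 -- Primary:} 68Q42, 18M30. \textbf{Secondary:} 18M20, 18N25.
\end{minipage}\end{small}
\end{center}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many algebras of representation theory are spanned by planar diagrams subject to local relations. The diagrams are drawn up to isotopy, which expresses that they are the $2$-cells of a pivotal $2$-category. It is therefore natural to leave isotopy unoriented and to rewrite with the remaining relations. When the resulting system is \emph{convergent}, that is terminating and confluent, the irreducible diagrams form a basis. The Temperley--Lieb category and Kuperberg's spiders of rank two are the classical examples~\cite{Kuperberg,SW}.

Dupont and Malbos~\cite{DM} showed how a system that is convergent modulo a set of axioms also yields a coherent presentation. Their motivating examples include Brauer and Birman--Wenzl algebras, planar algebras, and the categorified quantum groups of Khovanov, Lauda and Rouquier. This article shows that, for most of these examples, no convergent presentation modulo isotopy exists.

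\subsection*{The choice of generators}

The usual presentations of these categories are known to resist orientation. For instance, a half turn exchanges the two sides of the unoriented Yang--Baxter relation. Relations that slide bubbles through strands also create loops, as observed by Alleaume~\cite{Alleaume}. This led to the use of quasi-terminating systems in~\cite{Dupont}, a direction also proposed in~\cite{DM}.

Such observations concern given generators and given rules. For monoids, a change of generators can make a finite convergent presentation appear~\cite{KN}. It took Squier's homological invariant~\cite{Squier} to show that some finitely presented monoids with decidable word problem have none. We look for an invariant that plays this role modulo isotopy. It has to account for arbitrary new generators, such as multiple crossings, and for arbitrary termination orders.

\subsection*{A finiteness condition from rotations}

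A presentation has \emph{arity at most $b$} if every generator, and the source of every rule, has at most $b$ boundary points. By convention $b\geq2$. Every finite presentation has bounded arity, but we allow infinitely many generators and rules, with sources that may be disconnected and arbitrarily large.

For an object $W$, the $n$-th \emph{Frobenius--Schur indicator} $\nu_n(W)$ is the trace of the rotation by one $n$-th of a turn on $\Hom(\one,W^n)$~\cite{NS1}. In characteristic zero, our main result has the following form.

\begin{quote}
\textbf{Theorem~\ref{T:Main}.}
\emph{Let $\Cr$ be a pivotal category with finite-dimensional hom-spaces, having a presentation of arity at most $b$ that is convergent modulo isotopy. Then, for every word $W$ in the generating objects, the indicators $\nu_n(W)$ with $n>b$ are natural numbers, and}
\[
\nu_{b+1}(W)\geq\nu_{b+2}(W)\geq\dots\geq\nu_{2b}(W)=\nu_{2b+1}(W)=\cdots
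\]
\end{quote}

The indicator counts the irreducible diagrams fixed by the rotation. For $n>b$, such a diagram consists of $n$ equal sectors around a face. A rule of bounded arity meets few of these sectors, so it cannot detect how many there are.

\subsection*{Categories without convergent presentations}

In Section~\ref{S:Applications} we deduce that the following categories have no presentation of bounded arity that is convergent modulo isotopy:
\begin{enumerate}[{\bf i)}]
\item the Brauer, Kauffman, oriented Brauer, HOMFLYPT and partition categories (Theorem~\ref{T:Brauer});
\item all spherical fusion categories other than vector spaces, and the planar algebras of all irreducible finite depth subfactors of index greater than one (Theorem~\ref{T:Fusion}).
\end{enumerate}
The categories in {\bf i)} are finitely presented and have explicit bases. The planar algebras in {\bf ii)} are finitely presented by~\cite{KT}. We also show that a convergent spider for a simple group of Coxeter number $h$ needs arity at least $h-1$, a bound attained by Kuperberg's spider of type $G_2$ (Theorem~\ref{T:Coxeter}).

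A graded version of the argument rules out homogeneous presentations of Hecke categories (Theorem~\ref{T:Hecke}). Categorified quantum groups require a further step. We use the symmetric diagrams to find too many irreducible bubbles, and obtain:

\begin{quote}
\textbf{Theorem~\ref{T:KLR}.}
\emph{Over a field of characteristic zero, the Khovanov--Lauda--Rouquier $2$-category of a symmetrizable Kac--Moody algebra has no homogeneous presentation of bounded arity, on the generating $1$-cells $E_i$ and $F_i$, that is convergent modulo isotopy.}
\end{quote}

For all these categories, a rewriting method with rules of bounded arity must therefore weaken convergence as in~\cite{Dupont}, leave more relations unoriented, or stop working modulo isotopy as in~\cite{BS}.

\subsection*{Related work and limits}

Counting symmetric basis diagrams by the trace of a rotation is the method of cyclic sieving for webs~\cite{PPR,Westbury}. The principle that local rules cannot distinguish a graph from its covers goes back to Angluin~\cite{Angluin}. For a compact connected Lie group, the indicators stabilize by a theorem of Rains~\cite{Rains}, and Theorem~\ref{T:Main} shows that convergence forces the same behaviour in general. Weaker forms of confluence for spiders of higher rank are studied in~\cite{Hagemeyer}.

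We do not claim that our condition is sufficient. In particular, for simple groups of rank at least three we obtain only a lower bound on the arity. Heisenberg categories are not covered, since our counting arguments need hom-spaces that are finite-dimensional in each degree.

\subsection*{Organization of the article}

Section~\ref{S:Preliminaries} fixes the notions of diagram and of rewriting modulo isotopy. Section~\ref{S:Stabilization} describes symmetric diagrams and proves the main theorem. Section~\ref{S:Applications} gives its direct applications. Section~\ref{S:KLR} deals with Khovanov--Lauda--Rouquier $2$-categories.

\section{Preliminaries}
\label{S:Preliminaries}

Throughout, $\K$ is a field and all $2$-categories are $\K$-linear on $2$-cells. A monoidal category is a $2$-category with one $0$-cell.

\subsection{Planar diagrams}

\subsubsection{Signatures and diagrams}
A \emph{signature} consists of
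\begin{enumerate}[{\bf i)}]
\item a set of labels for regions;
\item a set of labels for oriented strands, each with a left and a right region, together with an involution $x\mapsto x^*$ that reverses orientation and may have fixed points;
\item a set of labels for vertices, each with a closed word of strand labels, which lists its legs.
\end{enumerate}
A word is \emph{closed} if its two outer regions have the same label. A \emph{diagram} is a finite graph embedded in an oriented disc and labelled by the signature. Circles without vertices are allowed. Each vertex has a marked first leg. The boundary circle has a base point, from which one reads the \emph{boundary word}. A diagram is \emph{closed} if this word is empty.

We allow vertices with rotational symmetry. If the word of a vertex label is $v^r$, the signature may prescribe that moving the mark past $v$ multiplies a diagram by a given $r$-th root of unity.

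Linear combinations of diagrams with boundary word $w$, modulo isotopy and these symmetries, form the space $\Hom(\one,w)$ of the free pivotal $2$-category on the signature, see~\cite{Selinger}. Its $1$-cells are the words. All other spaces of $2$-cells are identified with these ones by bending strands.

Two diagrams have the same \emph{shape} if they differ by an isotopy and by permitted moves of marks. They are then proportional. When we count diagrams, we count shapes.

\subsubsection{Skeleta}
\label{SSS:Skeleton}
The \emph{skeleton} of a non-closed diagram is the union of the boundary circle and of the components that meet it. It is a connected plane graph, so its faces are open discs. Each face contains a closed diagram, possibly empty. The shape of the diagram is determined by the labelled skeleton and by the shapes of these closed diagrams.

The skeleton is \emph{rigid}: an orientation-preserving automorphism that fixes a boundary point is the identity. A diagram can be zero in the free $2$-category, because a self-isotopy multiplies it by a scalar other than $1$. By rigidity, it then contains a closed diagram that is zero. The non-zero shapes, with one representative each, form a basis of the free $2$-category.

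\subsection{Rewriting modulo isotopy}

\subsubsection{Presentations}
A \emph{rule} $\ell\to r$ consists of a diagram $\ell$, its \emph{source}, and a linear combination $r$ of diagrams with the same boundary word. A \emph{presentation} of a pivotal $2$-category $\Cr$ consists of a signature, a set of rules, and a pivotal equivalence between $\Cr$ and the quotient of the free $2$-category by the rules. If $\Cr$ is additive, we only ask to present the full sub-$2$-category on the words in some generating family of $1$-cells.

For an integer $b\geq2$, the presentation has \emph{arity at most $b$} if every vertex has at most $b$ legs and every source has at most $b$ boundary points.

A \emph{redex} of a diagram $D$ is a closed disc $\Delta$ in the interior of the ambient disc such that
\begin{enumerate}[{\bf i)}]
\item $\partial\Delta$ avoids the vertices and is transverse to the strands;
\item for some base point, $D\cap\Delta$ has the shape of a source.
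\end{enumerate}
By convention, the closed diagrams that are zero in the free $2$-category count as sources. A diagram without redex is \emph{irreducible}. Irreducibility depends neither on the representative of the shape nor on the base point. It passes to the sub-diagrams cut out by discs.

\subsubsection{Convergence}
A rewriting step replaces the content of a redex by the corresponding linear combination. The presentation is \emph{convergent modulo isotopy}, or simply \emph{convergent}, if this relation is terminating and confluent. In the language of~\cite{DM}, the axioms $E$ generate isotopy and one rewrites with ${}_ER_E$. Non-linear presentations are included by linearization.

By the diamond lemma, see~\cite[Thm.~2.3]{SW} and~\cite{Dupont}, a convergent presentation of $\Cr$ has the following property.
\begin{quote}
{\bf (B)} For every closed word $w$, the irreducible diagrams with boundary word $w$ form a basis of $\Hom_\Cr(\one,w)$.
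\end{quote}
We use no other consequence of convergence. All our results therefore hold for any presentation satisfying {\bf (B)}.

\subsubsection{Indicators}
Let $W$ be a non-empty closed word. Moving the base point past one copy of $W$ defines a linear map
\[
\rot\colon\Hom_\Cr(\one,W^n)\longrightarrow\Hom_\Cr(\one,W^n),\qquad \rot^n=\mathrm{id}.
\]
When this space is finite-dimensional, we set $\nu_n(W):=\operatorname{tr}(\rot)$. This number depends only on the pivotal $2$-category $\Cr$ and on the isomorphism class of $W$~\cite{NS1}.

\section{Stabilization of symmetric diagrams}
\label{S:Stabilization}

In this section we fix a presentation of arity at most $b$ and a non-empty closed word~$W$.

\subsection{Conical diagrams}

\subsubsection{Powers}
A \emph{conical diagram} is a diagram $D$ with boundary word $W$, together with a face $F$ of its skeleton, called \emph{central}. We denote by $c(D)$ the closed diagram contained in $F$, and by $D^\circ$ the conical diagram obtained by erasing $c(D)$.

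For $n\geq1$, take the $n$-fold cyclic cover of $D^\circ$ branched at a point $z$ of $F$. The preimage of $F$ is a single face, which we again call central and denote by $F$. The \emph{$n$-th power} $D^{(n)}$ is obtained by placing \emph{one} copy of $c(D)$ in this face. Its boundary word is $W^n$, and its shape does not depend on $z$.

\begin{lemma}
\label{L:Fixed}
Let $n>b$. The map $D\mapsto D^{(n)}$ is a bijection from the shapes of conical diagrams to the shapes with boundary word $W^n$ that are fixed by $\rot$. Moreover, $\rot(D^{(n)})=D^{(n)}$ holds in the free $2$-category, with no scalar.
\end{lemma}

\begin{proof}
The deck transformation carries the cover of $D^\circ$ to itself, marks included. The rotated copy of $c(D)$ can be brought back by an isotopy inside $F$. This proves the last assertion.

Conversely, let $Z$ be a diagram whose shape is fixed. Its skeleton has an automorphism $g$ that shifts the boundary points by one copy of $W$. By rigidity, $g$ is unique and has order $n$. Letting $g$ act simplicially on the barycentric subdivision, we realize it by a homeomorphism of the disc of order $n$. Such a homeomorphism is conjugate to a rotation~\cite{CK}.

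The centre of this rotation is not a vertex, because the valence of that vertex would be a positive multiple of $n>b$. It does not lie on an edge, because $n\geq3$. Hence it lies in a face $F$, and $g$ permutes all other cells freely.

We can therefore choose the marks of the vertices of the skeleton equivariantly. For each face $G\neq F$, the closed diagrams in $G$ and in $gG$ have the same shape, so we can draw these equivariantly too. Erase the content of $F$, take the quotient by $g$, and put that content back in the image of $F$. This gives a conical diagram $D$ such that $Z$ has the shape of $D^{(n)}$. Since $g$ and $F$ are determined by $Z$, so is the shape of $D$.
\end{proof}

\subsection{Redexes in powers}

\subsubsection{Slits and sectors}
Let $D$ be a conical diagram. Choose a simple path $\gamma$ in its skeleton, from the frontier of $F$ to the boundary circle, that meets this circle only at its end. The path is constant if it starts on the circle. Extend it by an arc in $F$ from the branch point $z$ to the start of $\gamma$.

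Let $n\geq3$. The resulting arc has $n$ lifts in $D^{(n)}$, called \emph{slits}. They meet only at $z$, and they cut the disc into $n$ closed \emph{sectors} $S_1,\dots,S_n$. We denote by $\gamma_1,\dots,\gamma_n$ the lifts of $\gamma$, which are pairwise disjoint. We set $T_i:=S_i\setminus F$. The structure of the covers gives the following fact.

\begin{quote}
$(\ast)$ If $c(D)$ is drawn away from the removed parts, then the complement of a slit in $D^{(n)}$ and the complement of a sector in $D^{(n+1)}$ are homeomorphic as oriented labelled diagrams.
\end{quote}

\begin{lemma}
\label{L:Push}
Let $\Delta$ be a closed disc in $D^{(n)}$ that misses $\gamma_i$ (resp.\ $T_i$). Then an isotopy supported in $F$ moves both $\Delta$ and $c(D)$ off the slit containing $\gamma_i$ (resp.\ off $S_i$).
\end{lemma}

\begin{proof}
Identify $F$ with the plane, so that the slits meet it in equally spaced rays from $z$. The part $Q$ of the slit (resp.\ sector) that lies in $F$ is a ray (resp.\ a convex cone). Outside $F$, it accumulates only on $\gamma_i$ (resp.\ $T_i$). Hence the compact set $\Delta\cup c(D)$ misses all points of $Q$ that are far enough from $z$. A translation along the axis of $Q$, cut off outside a large ball, pushes $Q$ into this far part. Apply the inverse isotopy to $\Delta$ and $c(D)$.
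\end{proof}

\begin{proposition}
\label{P:Powers}
Let $D$ be a conical diagram.
\begin{enumerate}[{\bf i)}]
\item If $n>b$ and $D^{(n+1)}$ is irreducible, then so is $D^{(n)}$.
\item If $n\geq2b$ and $D^{(n)}$ is irreducible, then so is $D^{(n+1)}$.
\item If $n>b$ and $D^{(n)}$ is irreducible, then so is $(D^\circ)^{(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf i)} Let $\Delta$ be a redex of $D^{(n)}$. Each $\gamma_i$ ends on the boundary circle, hence outside $\Delta$. If $\gamma_i$ meets $\Delta$, it therefore meets $\partial\Delta$, at a point of a strand. There are at most $b$ such points, and the $n>b$ paths $\gamma_i$ are disjoint. So some $\gamma_i$ misses $\Delta$. By Lemma~\ref{L:Push}, we may assume that $\Delta$ and $c(D)$ miss a slit. Then $(\ast)$ carries $\Delta$ to a redex of $D^{(n+1)}$.

{\bf ii)} Let $\Delta$ be a redex of $D^{(n+1)}$, and let $\Gamma$ be the skeleton of this diagram. We first show that $\Delta$ misses some $T_i$.

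The graph $\Gamma\cap T_i$ is connected. Indeed, it contains two consecutive lifts of $\gamma$ and the boundary arc that joins them. A path in $\Gamma$ from any of its points to the boundary circle can leave $S_i$ only through one of these two lifts.

Suppose that $\Delta$ meets $T_i$. If $\Delta$ misses $\Gamma\cap T_i$, then it lies in a non-central face contained in $T_i$, and it meets no other $T_k$. Otherwise $\Delta$ meets the connected graph $\Gamma\cap T_i$ without containing it. In that case, one of the at most $b$ points of $\partial\Delta\cap\Gamma$ lies in $T_i$. Each of these points belongs to at most two sectors. Hence $\Delta$ meets at most $2b$ of the $n+1>2b$ sets $T_i$.

By Lemma~\ref{L:Push}, we may now assume that $\Delta$ and $c(D)$ miss a sector. Then $(\ast)$ carries $\Delta$ to a redex of $D^{(n)}$.

{\bf iii)} As in {\bf i)}, a redex of $(D^\circ)^{(n)}$ misses some $\gamma_i$. It therefore misses a small disc in $F$ near the start of $\gamma_i$. Drawing $c(D)$ in this disc, we obtain a redex of $D^{(n)}$.
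\end{proof}

\subsection{The stabilization theorem}

We denote by $A_n(W)$ the set of shapes of conical diagrams $D$ such that $D^{(n)}$ is irreducible.

\begin{theorem}
\label{T:Main}
Let $\Cr$ be a pivotal $2$-category with a convergent presentation of arity at most $b$, and let $W$ be a non-empty closed word. Then
\[
A_{b+1}(W)\supseteq A_{b+2}(W)\supseteq\dots\supseteq A_{2b}(W)=A_{2b+1}(W)=\cdots
\]
If $n>b$ and $\Hom_\Cr(\one,W^n)$ is finite-dimensional, then $\nu_n(W)$ is the image in $\K$ of the cardinality of $A_n(W)$.
\end{theorem}

\begin{proof}
The inclusions and equalities are Proposition~\ref{P:Powers}~{\bf i)} and~{\bf ii)}. By {\bf (B)}, the irreducible diagrams form a basis of $\Hom_\Cr(\one,W^n)$. The map $\rot$ permutes this basis up to scalars, so only the fixed shapes contribute to its trace. By Lemma~\ref{L:Fixed}, they correspond bijectively to the elements of $A_n(W)$, and each contributes $1$.
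\end{proof}

\subsubsection{Gradings}
\label{SSS:Graded}
Suppose that the spaces of $2$-cells of $\Cr$ are $\Z$-graded, that degrees add under both compositions, and that cups and caps are homogeneous. A presentation is \emph{homogeneous} if its vertices represent homogeneous $2$-cells. Every diagram then has a degree. The map $\rot$ is homogeneous and has finite order, so it preserves degrees.

The proof above applies in each degree. For $n>b$, the trace of $\rot$ on a finite-dimensional homogeneous component counts the $D\in A_n(W)$ such that $D^{(n)}$ lies in that component.

\begin{lemma}
\label{L:Degree}
Let $D$ be a conical diagram of a homogeneous presentation. Let $u$ be the word read along an arc in $D^\circ$, transverse to the strands, from the base point to the central face. There is an integer $d$ such that, for all $n\geq1$,
\[
\deg D^{(n)}=nd+\deg O_u+\deg c(D),
\]
where $O_u$ is the diagram of nested circles labelled by $u$, with the label of the central face innermost.
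\end{lemma}

\begin{proof}
Cutting $D^\circ$ along the arc gives a $2$-cell $s\colon u\Rightarrow Wu$. Let $d$ be its degree. Stacking $n$ copies of $s$ gives a $2$-cell $u\Rightarrow W^nu$ of degree $nd$. We obtain $D^{(n)}$ by closing the strands $u$ on the right, around $c(D)$. The cups and caps used in this closure are those of $O_u$.
\end{proof}

\section{Categories without convergent presentations}
\label{S:Applications}

\subsection{Categories of Brauer type}

We consider the following categories with their usual pivotal structures, for any parameters for which they have their standard bases. The Kauffman category, whose endomorphism algebras are the Birman--Wenzl algebras, is taken in its Dubrovnik form.

\begin{theorem}
\label{T:Brauer}
Over any field, the Brauer, Kauffman, oriented Brauer, HOMFLYPT and partition categories have no convergent presentation of bounded arity.
\end{theorem}

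\begin{proof}
Let $V$ be the generating object. In any presentation, $V$ is isomorphic to a word. By Theorem~\ref{T:Main}, it suffices to exhibit a sequence of indicators that is not eventually constant in $\K$.

In the Brauer category, $\rot$ permutes the basis of $\Hom(\one,V^n)$ formed by the perfect matchings of $\Z/n$. The only matching invariant under translation is the antipodal one. So $\nu_n(V)$ is $1$ for even $n$ and $0$ for odd $n$.

In the oriented Brauer category, the basis of $\Hom(\one,(VV^*)^n)$ is indexed by the permutations of $\Z/n$. The fixed ones are the translations, so $\nu_n(VV^*)=n$.

In the Kauffman and HOMFLYPT categories, filter the hom-spaces by the number of crossings. This filtration is stable under $\rot$, and changing a crossing modifies a tangle by terms with fewer crossings. By the basis theorem~\cite{Turaev}, the associated graded space is the permutation module on matchings, unoriented or oriented. The indicators are thus the same as above.

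In the partition category, the partitions of $\Z/n$ invariant under translation are the partitions into the cosets of a subgroup. So $\nu_n(V)$ is the number of divisors of $n$. It equals $2$ for a prime and $3$ for the square of a prime.
\end{proof}

\subsection{Fusion categories}

In this subsection and the next, $\K=\mathbb{C}$. We use the following consequence of a formula of Ng and Schauenburg~\cite[Thm.~4.1]{NS2}. For an object $W$ of a spherical fusion category, the sequence $(\nu_n(W))_{n\geq1}$ is periodic, and one of its values is the pivotal dimension $\dim W$.

\begin{theorem}
\label{T:Fusion}
A spherical fusion category other than the category of vector spaces has no convergent presentation of bounded arity, whatever the generating objects. The same holds for the planar algebra of an irreducible finite depth subfactor of index greater than one.
\end{theorem}

\begin{proof}
Consider a convergent presentation of bounded arity, and a closed word $W$ that lies in a full spherical fusion subcategory. The sequence $\nu_n(W)$ is periodic, and it is eventually constant by Theorem~\ref{T:Main}. It is therefore constant, and
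\[
\dim W=\nu_1(W)=\dim_{\mathbb{C}}\Hom(\one,W).
\]
Let $m$ be the multiplicity of $\one$ in $W$. Applying this equality to $W$, $W^*$ and $WW^*$ gives
\[
\dim_{\mathbb{C}}\End(W)=\dim(WW^*)=\dim W\cdot\dim W^*=m^2.
\]
By semisimplicity, $W$ is a direct sum of copies of $\one$. For a fusion category this applies to all generating objects, which proves the first assertion.

For a subfactor planar algebra with generating strand $X$, take a word $W$ isomorphic to $XX^*$. It lies in the even part, which is a unitary fusion category. Since $X$ is simple, $m=1$. The index, which is $\dim W$, is thus equal to $1$.
\end{proof}

\subsection{Spiders}

\begin{theorem}
\label{T:Coxeter}
Let $G$ be a connected simple complex algebraic group with Coxeter number $h$. Consider the pivotal category generated by a family of representations of $G$, not all trivial. If it has a convergent presentation of arity at most $b$, then $b\geq h-1$.
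\end{theorem}

\begin{proof}
Let $\mathsf{W}$ be the Weyl group, $P$ the weight lattice and $\rho$ the Weyl vector. For a representation $V$, the indicator $\nu_n(V)$ is the integral of $\chi_V(g^n)$ over a maximal compact subgroup. Weyl's integration formula gives
\[
\nu_n(V)=\sum_{\sigma\in\mathsf{W}}\operatorname{sgn}(\sigma)\,\dim V\!\left[\frac{\rho-\sigma\rho}{n}\right],
\]
where $V[\mu]$ is the weight space, understood to be zero if $\mu\notin P$. For large $n$ this equals $\dim V[0]$.

Take $n=h-1$. The elements $\sigma$ such that $\rho-\sigma\rho\in nP$ correspond to the stabilizer of $x=\rho/n$ in $\mathsf{W}\ltimes P$. Let $\theta$ be the highest short root. Since $\langle\theta^\vee,\rho\rangle=h-1$, the point $x$ lies on the affine wall of the fundamental alcove and on no other wall.

Up to the reflection in this wall, an element of the stabilizer preserves the alcove and the wall. It then fixes the opposite vertex $0$, so it belongs to $\mathsf{W}$. It is trivial because $x$ is regular. Only $\sigma=1$ and $\sigma=s_\theta$ contribute, and
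\[
\nu_{h-1}(V)=\dim V[0]-\dim V[\theta].
\]
Let $V=X\otimes X^*$ for a non-trivial generating object $X$. Then $V$ contains the adjoint representation, so $V[\theta]\neq0$. Hence $\nu_{h-1}(V)<\nu_n(V)$ for large $n$. By Theorem~\ref{T:Main}, this excludes $h-1>b$.
\end{proof}

For $G_2$ we have $h=6$, and the largest source in Kuperberg's convergent presentation is a pentagon~\cite{Kuperberg}. So the bound is attained, and the threshold $b+1$ in Theorem~\ref{T:Main} cannot be lowered. For $F_4$ and $E_8$, a convergent presentation would need arity at least $11$ and $29$.

\subsection{Hecke categories}

Consider the diagrammatic Hecke category of Elias and Williamson~\cite{EW}, for a Coxeter system of positive rank and a balanced realization over $\K$. Its generating objects $B_s$ are self-dual, with cups and caps of degree $0$. The ring $\End(\one)$ is a polynomial ring with generators of degree $2$. By the double leaves theorem~\cite{EW}, $\Hom(\one,B_s^n)$ is a free module over this ring, of graded rank $v(v+v^{-1})^{n-1}$.

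\begin{theorem}
\label{T:Hecke}
The Hecke category has no homogeneous convergent presentation of bounded arity on the generating objects $B_s$.
\end{theorem}

\begin{proof}
Suppose that there is one, of arity at most $b$, and let $n>b$. The lowest non-zero component of $\Hom(\one,B_s^n)$ has degree $2-n$ and dimension one. It contains a unique irreducible diagram, whose shape is fixed by $\rot$. By Lemma~\ref{L:Fixed}, this diagram is a power $D^{(n)}$.

The closed diagram $c(D)$ is irreducible, hence non-zero, so $\deg c(D)\geq0$. By Proposition~\ref{P:Powers}~{\bf iii)}, $(D^\circ)^{(n)}$ is also non-zero, so its degree is at least $2-n$. This forces $\deg c(D)=0$. Lemma~\ref{L:Degree} now gives $nd=2-n$ for an integer $d$. This is impossible, since $n\geq3$.
\end{proof}

\section{Khovanov--Lauda--Rouquier $2$-categories}
\label{S:KLR}

In this section $\K$ has characteristic zero.

\subsection{Categorified quantum groups}

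\subsubsection{Notation}
Let $\mathfrak{g}$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, indexed by a non-empty finite set $I$. As usual, the simple roots and the simple coroots are linearly independent. We write $(\alpha_i,\alpha_i)=2d_i$ and $\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$, so that $(\lambda,\alpha_i)=d_i\lambda_i$.

Let $\Ur$ be the graded pivotal $2$-category of Khovanov and Lauda~\cite{KL}, in the cyclic form of~\cite{BHLW} and for any choice of scalars. Its regions are labelled by weights and its strands by $E_i$ and $F_i=E_i^*$. We consider $2$-cells of all degrees. The defining presentation of $\Ur$ is infinite, but has arity $6$.

Let $\Pi$ be the polynomial algebra on variables of degrees $2d_ir$, for $i\in I$ and $r\geq1$.

\subsubsection{Known properties}
We use the following facts. The first three are in~\cite[Section~3]{KL}.

\begin{description}
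\item[(K1)] The cups $\one_\mu\Rightarrow E_iF_i\one_\mu$ and $\one_\mu\Rightarrow F_iE_i\one_\mu$, and the corresponding caps, have degrees $d_i(1-\mu_i)$ and $d_i(1+\mu_i)$ respectively. Dots have positive even degree, and the degrees of crossings do not depend on the weights. If $\mu_i\geq0$, then $E_iF_i\one_\mu$ is isomorphic to the direct sum of $F_iE_i\one_\mu$ and of $\mu_i$ copies of $\one_\mu$, shifted by $d_i(\mu_i-1-2t)$ for $0\leq t<\mu_i$.

\item[(K2)] The bubbles define a graded surjection $\Pi\to\End(\one_\mu)$. The space $\Hom(\one_\mu,w)$ is spanned by the diagrams obtained as follows. Pair the letters of $w$ by arcs, each with a single cup and with any two crossing at most once. Then add dots, and a monomial in bubbles in the outer region.

\item[(K3)] An element of $\End(\one_\mu)$ placed on the left of parallel strands is a linear combination of products of dots on these strands with bubbles on their right.

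\item[(K4)] For every dominant weight $\lambda$, the deformed cyclotomic quotient is a $2$-representation $\Lr(\lambda)$ of $\Ur$, generated by an object $\mathbf{v}$ of weight $\lambda$. Its category of weight $\mu$ is zero unless $\mu$ is a weight of the simple module $V(\lambda)$. The map $\Pi\to\End(\mathbf{v})$ given by the bubbles is injective in degrees at most $2\min_i\lambda_i$. See~\cite[Section~3]{Webster}, and also~\cite{KK} and~\cite[Section~4]{BD}.
\end{description}

Every weight $\mu$ of $V(\lambda)$ satisfies $(\mu,\mu)\leq(\lambda,\lambda)$~\cite[Prop.~11.4]{Kac}.

By {\bf (K1)}, a circle with outer weight $\lambda$ and inner weight $\mu=\lambda\pm\alpha_i$ has degree $2d_i(1\pm\lambda_i)=(\mu,\mu)-(\lambda,\lambda)$. Summing over nested circles, we see that Lemma~\ref{L:Degree} takes the form
\begin{equation}
\label{E:Degree}
\deg D^{(n)}=nd+(\mu,\mu)-(\lambda,\lambda)+\deg c(D),
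\end{equation}
where $\lambda$ labels the region of the base point and $\mu$ labels the central face.

\subsubsection{The test object}
Fix $i\in I$ and $N\geq1$. Write $E=E_i$ and $F=F_i$, and set
\[
W:=E^NF^N\one_\lambda .
\]
We say that $\lambda$ is \emph{large} if all its coordinates $\lambda_k$ are large.

\begin{lemma}
\label{L:Low}
Let $0\leq j<n$ be integers. For $\lambda$ large enough, there is an integer $\delta$ with the following properties.
\begin{enumerate}[{\bf i)}]
\item For $1\leq k\leq2n$, the lowest non-zero component of $\Hom(\one_\lambda,W^k)$ has degree $k\delta$ and dimension one.
\item For $0\leq e\leq j$, the component of degree $n\delta+e$ of $\Hom(\one_\lambda,W^n)$ is finite-dimensional, and the trace of $\rot$ on it is $\dim\Pi_e$.
\item Every non-zero element of these components acts non-trivially on the object $\mathbf{v}$ of $\Lr(\lambda)$.
\end{enumerate}
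\end{lemma}

\begin{proof}
Set $a=d_i\lambda_i$. We write $O(1)$ for quantities bounded in terms of $\mathfrak{g}$, $N$ and $n$ only. Repeated use of {\bf (K1)} gives
\[
W\simeq\bigoplus_{t=0}^N M_t\otimes F^tE^t\one_\lambda ,
\]
where $M_t$ is a finite-dimensional graded space whose degrees are at least $-(N-t)a-O(1)$.

The space $M:=M_0$ has graded dimension $\prod_{t=1}^N[t]\,[\lambda_i-t+1]$, with quantum integers taken in $q^{d_i}$. This is seen by applying $E^NF^N$ to a highest weight vector for $U_q(\mathfrak{sl}_2)$. The lowest component of $M$ thus has dimension one and degree $\delta=-Na+O(1)$. We regard $M$ as a subspace of $\Hom(\one_\lambda,W)$.

For $k\leq2n$, juxtaposition gives a split injection
\[
\iota_k\colon M^{\otimes k}\otimes\End(\one_\lambda)\longrightarrow\Hom(\one_\lambda,W^k).
\]
The other summands of $W^k$ are words with $K\geq1$ letters $E$ and $K$ letters $F$, beginning with $F$, and shifted by at least $-(kN-K)a-O(1)$. In any pairing of such a word, the arc of the first letter has a cup of degree $a+O(1)$. Each of the other $K-1$ cups has degree at least $-a-O(1)$. By {\bf (K2)}, the complement of the image of $\iota_k$ therefore lies in degrees at least
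\[
-(kN-K)a+a-(K-1)a-O(1)=k\delta+2a-O(1).
\]
For large $\lambda$, the map $\iota_k$ is thus bijective in degrees at most $k\delta+j$. By {\bf (K2)} and {\bf (K4)}, $\End(\one_\lambda)$ coincides with $\Pi$ in degrees at most $j$. This proves {\bf i)}.

Through $\iota_n$, the map $\rot$ permutes the factors $M$ cyclically and acts trivially on $\End(\one_\lambda)$. The graded trace of the cyclic permutation of $M^{\otimes n}$ is $\sum_t(\dim M^t)\,q^{nt}$, where $M^t$ is the component of degree $t$. Its lowest term is $q^{n\delta}$, and all its other terms have degree at least $n\delta+n$. Since $j<n$, this proves {\bf ii)}.

Finally, write an element of degree at most $n\delta+j$ as $\iota_n(\sum_\alpha m_\alpha\otimes z_\alpha)$. Here the $m_\alpha$ form a homogeneous basis of $M^{\otimes n}$, and the $z_\alpha$ have degree at most $j$. Each $z_\alpha$ is recovered by composing with a $2$-cell $W^n\Rightarrow\one_\lambda$. If the element acts by zero on $\mathbf{v}$, then so do all the $z_\alpha$, and they vanish by {\bf (K4)}. This proves {\bf iii)}.
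\end{proof}

\subsection{Irreducible bubbles}

In this subsection we suppose that $\Ur$ has a homogeneous convergent presentation of arity at most $b$, on the generating $1$-cells $E_i$ and $F_i$. We show that many closed diagrams stay irreducible next to a wall of parallel strands. Two such walls will then give more irreducible diagrams than {\bf (K3)} allows. We set
\[
p(j):=\sum_{e\leq j}\dim\Pi_e .
\]

\begin{proposition}
\label{P:Bubbles}
For every $j\geq0$, there exist a weight $\mu$, a word $u$ of length $b+1$ with rightmost region $\mu$, and a set $B$ of $p(j)$ closed diagrams with outer region $\mu$ and of degree at most $j$, such that $1_u\otimes c$ is irreducible for every $c\in B$.
\end{proposition}

\begin{proof}
Take $N=2b+2$ and $n=2b+j+1$. Choose $\lambda$ and $\delta$ as in Lemma~\ref{L:Low}. By Lemma~\ref{L:Low}~{\bf i)} and Lemma~\ref{L:Fixed}, the unique irreducible diagram of degree $n\delta$ with boundary word $W^n$ is a power $D_0^{(n)}$.

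By Lemma~\ref{L:Low}~{\bf ii)} and~(\ref{SSS:Graded}), there are exactly $p(j)$ elements $D$ of $A_n(W)$ such that $\deg D^{(n)}\leq n\delta+j$. We claim that they all satisfy $D^\circ=D_0$.

Let $D$ be one of them, and write $\deg D^{(n)}=n\delta+e$ with $0\leq e\leq j$. Let $\mu$ be the label of its central face, and let $d$ be as in~\eqref{E:Degree}. By Theorem~\ref{T:Main}, $D^{(k)}$ is irreducible, hence non-zero, for every $k\geq2b$. We apply Lemma~\ref{L:Low}~{\bf i)} to the two values $k=n\pm(j+1)$, which lie between $2b$ and $2n$. This gives
\[
0\leq\deg D^{(k)}-k\delta=e\pm(j+1)(d-\delta).
\]
Since $e\leq j$ and $d-\delta$ is an integer, we get $d=\delta$. Thus
\[
e=(\mu,\mu)-(\lambda,\lambda)+\deg c(D).
\]

The closed diagram $c(D)$ is irreducible, so $\deg c(D)\geq0$ by {\bf (K2)}. By Proposition~\ref{P:Powers}~{\bf iii)}, the diagram $(D^\circ)^{(n)}$ is irreducible. It is therefore a non-zero $2$-cell, of degree
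\[
n\delta+(\mu,\mu)-(\lambda,\lambda)\leq n\delta+j.
\]
By Lemma~\ref{L:Low}~{\bf iii)}, it acts non-trivially on $\mathbf{v}$. As it has a region labelled $\mu$, the weight $\mu$ must occur in $V(\lambda)$, by {\bf (K4)}. Hence $(\mu,\mu)\leq(\lambda,\lambda)$. Since $n\delta$ is the lowest degree, equality holds. So $(D^\circ)^{(n)}$ has degree $n\delta$, which proves the claim. It also shows that $\deg c(D)=e$.

These $p(j)$ conical diagrams therefore differ only by their central closed diagrams, which form a set $B$ of the required size and degrees.

The word $W$ has regions labelled $\lambda$ and $\lambda-N\alpha_i$. Crossing a strand changes the weight by a simple root, up to sign. For one of these two labels, every path from the central face of $D_0^{(n)}$ to a boundary region with that label thus crosses strands at least $N/2=b+1$ times. Choose such a path, simple and transverse to the strands, and stop it just after its first $b+1$ crossings. Let $u$ be the word that it reads.

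For $c\in B$, draw $c$ in a small disc at the start of the path. A thin neighbourhood of this disc and of the path cuts out $1_u\otimes c$ from an irreducible diagram. Hence $1_u\otimes c$ is irreducible.
\end{proof}

\begin{lemma}
\label{L:Walls}
Let $u$ be a word of length $b+1$. If $1_u\otimes c$ and $1_u\otimes c'$ are irreducible, then so is
\[
J(c',c):=c'\otimes1_{u^*}\otimes1_u\otimes c .
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be a redex of $J(c',c)$. A vertical strand that meets $\Delta$ also meets $\partial\Delta$. So $\Delta$ misses a strand of $u$ and a strand of $u^*$, and it lies in one of the three parts that these two strands separate. It is then a redex of $1_u\otimes c$, of $c'\otimes1_{u^*}$, or of $1_{u^*u}$.

The first diagram is irreducible by assumption. The second is $1_u\otimes c'$ rotated by a half turn. The third is a sub-diagram of $1_u$ drawn as a zigzag, and $1_u$ is a sub-diagram of $1_u\otimes c$. In each case we have a contradiction.
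\end{proof}

\begin{theorem}
\label{T:KLR}
Over a field of characteristic zero, the $2$-category $\Ur$ has no homogeneous convergent presentation of bounded arity on the generating $1$-cells $E_i$ and $F_i$.
\end{theorem}

\begin{proof}
Suppose that there is one, of arity at most $b$. Let $j\geq0$, and take $\mu$, $u$ and $B$ as in Proposition~\ref{P:Bubbles}. The $p(j)^2$ diagrams $J(c',c)$, for $c,c'\in B$, have distinct shapes and are irreducible by Lemma~\ref{L:Walls}. By {\bf (B)}, they are linearly independent in $\End(u^*u\one_\mu)$.

These diagrams have degree at most $2j$. By {\bf (K2)} and {\bf (K3)}, they lie in the span of the products of two factors: at most $j$ dots on each of the $2b+2$ strands, and a monomial in bubbles of degree at most $2j$ on the right. Hence
\[
p(j)^2\leq(j+1)^{2b+2}\,p(2j)\qquad\text{for all } j\geq0 .
\]
The Hilbert series of $\Pi$ is $\prod_{i\in I}\prod_{r\geq1}(1-q^{2d_ir})^{-1}$. By the Tauberian theorem of Hardy and Ramanujan~\cite{HR}, we have $\log p(j)\sim\kappa\sqrt{j}$ for a constant $\kappa>0$. Taking logarithms in the inequality, dividing by $\sqrt{j}$ and letting $j$ tend to infinity, we obtain $2\kappa\leq\sqrt2\,\kappa$. This is a contradiction.
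\end{proof}

\end{document}
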